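\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\lk}{{\ell k}}

\begin{document}

\title{Next-to-leading logarithms to all post-Newtonian orders\\ in the redshift of compact binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The redshift observable and the binding energy of two non-spinning point masses on a circular orbit are studied for an arbitrary mass ratio, as expansions in the post-Newtonian (PN) parameter $x$. The leading logarithms, $\ln^n x$ at $(3n+1)$PN order, are known. We obtain in closed form the next-to-leading ones, $\ln^n x$ at $(3n+2)$PN order, for every $n$. We also obtain the coefficients of $\ln^n x$ at the half-integral orders $(3n+\frac{11}{2})$PN and $(3n+\frac{13}{2})$PN. The case $n=0$ completes the conservative 6.5PN term, by adding to the tail-of-tail the scattering of waves off the angular momentum and the static quadrupole of the binary. The derivation uses the renormalization group, including the displacement of the orbit by the resummed tail force. The 1PN correction to the anomalous dimension of the quadrupole is determined twice, from the 4PN energy flux and from perturbations of the Kerr metric, and the two values agree exactly.
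\end{abstract}

\section{Introduction and motivation}

The post-Newtonian (PN) and self-force (SF) descriptions of a compact binary can be compared through Detweiler's redshift observable $u^T$, regarded as a function of the orbital frequency \cite{Det08}. Blanchet, Detweiler, Le Tiec and Whiting \cite{BDLW} computed this function for any mass ratio through 3PN order. They added the leading (4PN) and next-to-leading (5PN) terms linear in the logarithm of the frequency, and used them to fit numerical SF data. Beyond first order in the mass ratio, these logarithms were later completed in Ref.~\cite{LBW}.

At first order in the mass ratio, the expansion is now known analytically beyond 20PN order, and the pattern of its logarithms has been analysed \cite{KOW,JMSW,ME}. It contains all powers of the logarithm, as well as half-integral orders starting at 5.5PN \cite{SFW,BFW}. Much less is known for comparable masses:
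\begin{enumerate}
\item The conservative dynamics has recently reached 5PN and 6PN orders \cite{PR,6PN}.
\item Blanchet, Foffa, Larrouturou and Sturani \cite{BFLS} found all the logarithms in the binding energy through 7PN order. Using the renormalization group (RG) equations of Refs.~\cite{GR,GRR}, they also found the first occurrence of each power $\ln^n x$, at $(3n+1)$PN order. This is the work closest to ours.
\item The tail-of-tail action, which involves two insertions of the total mass, has been evaluated at 5.5PN and 6.5PN orders \cite{DJS,BDG,Pratten}. Further interactions are expected at 6.5PN order \cite{BFW,BFLS}. To our knowledge they have not been computed.
\end{enumerate}

Here we extend the pair of leading and next-to-leading logarithms of Ref.~\cite{BDLW} to every power of the logarithm and to both integral and half-integral orders, with the exact dependence on the mass ratio. The first new terms are the complete 6.5PN coefficient and the 8PN squared logarithm. Three questions arise that play no role for the leading logarithms. The waves scatter off the angular momentum and the quadrupole of the source, as well as off its mass. The tail force must be treated to second order. Finally, the RG flow might generate a tidal coupling large enough to contribute, and we must show that it does not.

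We work with formal expansions in dimensional regularization, as is usual in PN theory. The observables are defined in Sec.~\ref{sec:obs}. The RG equations are derived in Sec.~\ref{sec:RG} and solved in Sec.~\ref{sec:logs}. The results are collected in Sec.~\ref{sec:res} and tested in Sec.~\ref{sec:tests}. We set $G=c=1$.

\section{The redshift observable and the free energy}\label{sec:obs}

Let $m_1$, $m_2$ be the masses and $\Omega$ the orbital frequency. We define
\begin{equation}
m=m_1+m_2,\qquad \nu=\frac{m_1m_2}{m^2},\qquad X=\frac{m_2}{m},\qquad x=v^2=(m\Omega)^{2/3}.
\end{equation}
Let the particles rotate uniformly at frequency $\Omega$, with a separation $r$ that is left arbitrary. Eliminating the gravitational field with the Feynman propagator gives an action per unit time, which we denote by $-\Phi(r,\Omega)$. The conservative dynamics is defined, as usual, by its real part. The circular orbit and its free energy $F$ are then given by
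\begin{equation}\label{defF}
\partial_r\,\mathrm{Re}\,\Phi=0,\qquad F(\Omega,m_1,m_2)=\mathrm{Re}\,\Phi .
\end{equation}
The masses enter the original action only through $-m_a\int\ud\tau_a$. The redshift $u^T=\ud t/\ud\tau_1$ and the binding energy $E$ therefore follow from the first law of binary mechanics \cite{LBW,BL17},
\begin{equation}\label{firstlaw}
\frac{1}{u^T}=\frac{\partial F}{\partial m_1}\bigg|_{\Omega,m_2},\qquad m+E=F-\Omega\frac{\partial F}{\partial\Omega}.
\end{equation}

One may instead extremize the complex function $\Phi$ and take the real part afterwards. This counts certain effects quadratic in the radiation reaction as conservative (see e.g.\ \cite{PR}). Our results at integral PN orders are the same in both definitions. At half-integral orders we shall give the difference explicitly.

\section{Renormalization of the far-zone description}\label{sec:RG}

\subsection{Worldline couplings}

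We use the standard separation into near and far zones \cite{GRo,GR}. Seen from the far zone, the binary is a single worldline through its center of mass. Its Lagrangian contains a field-independent term $-\Phi_0$. It also contains the covariant couplings of the mass-energy $M$, the angular momentum $J$, and the multipole moments with $\ell\geqslant2$. For instance, the mass quadrupole $M_{ij}$ couples to the electric part $\E_{ij}$ of the Weyl tensor.

We denote the spherical components of the moments by $Q_\lk$. By reflection symmetry in the orbital plane, $Q_\lk$ is of mass type for $\ell+k$ even and of current type for $\ell+k$ odd. It oscillates at the frequency $\omega_k=k\Omega$.

The remaining vertices will be called \emph{multi-leg}. They are of three kinds:
\begin{enumerate}
\item[(a)] tidal couplings, which multiply two or more curvature tensors;
\item[(b)] vertices in which the recoil of the worldline joins two or more couplings other than $M$, with a factor $1/M$ for each junction;
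\item[(c)] vertices that express the dependence of the couplings on the locally measured frequency. Their additional legs are the redshift and the frame rotation on the worldline.
\end{enumerate}

Let $C$ stand for all the couplings, renormalized at the scale $\mu$. Then
\begin{equation}\label{split}
\Phi=\Phi_0(\mu)+W[C(\mu);\mu],
\end{equation}
where $W$ is the sum of the far-zone graphs. We rely on two standard properties of this construction. First, the far-zone divergences are local and covariant, and they cancel against the near zone, so that $\Phi$ is independent of $\mu$. Second, at $\mu=1/r$ the near-zone quantities $\Phi_0$ and $C$ are given by time-reversal invariant expansions in $m/r$ and $r^2\Omega^2$, without logarithms.

In the second statement, the short-distance logarithms that are pure gauge, such as those at 3PN order \cite{BDLW}, have been removed by redefining the variables. We leave out the finite-size couplings of the individual bodies and horizon absorption. The only physical short-distance logarithm that could reach our accuracy would come from a running of the static quadrupolar Love number of a body, and there is no such running \cite{KS}.

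\subsection{Power counting}

A coupling $C$ of dimension (length)$^p$ enters through the dimensionless combination $\Omega^pC$. We say that it has \emph{weight} $w$ if $\Omega^pC=\calO(v^w)$ when $v\to0$ at fixed
\begin{equation}
\lambda\equiv x^3\ln x .
\end{equation}
Thus each logarithm counts as $v^{-6}$. At $\mu=1/r$ the weights are
\begin{equation}\label{weights}
M:\ 3,\qquad J,\ Q_{20},\ Q_{22}:\ 5,\qquad Q_{21},\ Q_{31},\ Q_{33}:\ 6,\qquad\text{other }Q_\lk:\ \geqslant7 .
\end{equation}
Tidal couplings are at most of size $mr^4$, as one sees in Fermi coordinates, so their weight is at least 7. The larger response of the orbit itself is not included in them, since $r$ is still a free variable. Vertices of kind (b) have weight at least $5+5-3=7$, and those of kind (c) at least 5.

A term $m\,x^p\ln^n x$ in $F$ has weight $3+2p-6n$. The leading and next-to-leading logarithms have weights 7 and 9. The first two half-integral sequences have weights 16 and 18. Three rules limit the graphs that can contribute.

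\emph{Rule 1.} A classical graph is a tree. When its $N$ worldline vertices are all placed at the spatial origin, it has $N-1$ loop integrals over spatial momenta. In units of $\Omega$, its value is the product of $N$ couplings and a polynomial in $\ln(\Omega/\mu)$. If a piece attached to a worldline vertex has no external leg and contains only static vertices, it is a scaleless integral and vanishes. For the same reason, graphs made only of static vertices contribute neither to $W$ nor to the running of $\Phi_0$, $M$, $J$ or $Q_\lk$.

\emph{Rule 2.} The functions $\beta_C=\ud C/\ud\ln\mu$ contain only products of $N=3,5,\dots$ couplings. Indeed, let the integrand of a graph be homogeneous of degree $D$ in all momenta and frequencies. Reversing all of these multiplies the graph by $(-1)^D$. Its overall divergence is a homogeneous polynomial of degree $D+3(N-1)$ in the external variables. Hence $N-1$ is even. Since the flow extends over the interval $\ln(r\Omega)\simeq\frac12\ln x$, a term of weight $w$ in $\beta_C$ changes $C$ at weight $w-6$.

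\emph{Rule 3.} By time-reversal invariance in the near zone, the couplings of parity-even operators have odd weights, and those of parity-odd operators have even weights, as in \eqref{weights}. By Rule 2 the flow preserves this property. A parity-invariant product of $N$ couplings therefore has a weight congruent to $N$ modulo 2. In particular, $\Phi_0$ contains only integral PN orders, and the half-integral orders of $\Phi$ come from the terms of $W$ with $N$ even.

\subsection{Absence of a large tidal coupling}\label{sec:tidal}

We now show that, all along the flow, \emph{every coupling other than $M$ has weight at least $5$, and the couplings of $\E_{ij}\E_{ab}$, with or without time derivatives, have weight at least $7$}. Both statements hold at $\mu=1/r$, and we proceed by induction on the power of $\ln(\mu r)$. Vertices of kinds (b) and (c) are built from the other couplings and inherit their bounds.

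The product $M^3$ cannot renormalize a tidal coupling, because it has dimension 3, whereas a local tidal coupling has dimension at least 5. By Rule 1 it renormalizes nothing else. Every other term in a $\beta$ function has weight at least 11. This proves the first statement.

Weight 6 is excluded for $\E\E$ couplings by Rule 3. Weight 5 would require a term $M^2Y$ in their $\beta$ function, with $Y$ of weight 5. There are three cases.

If $Y=J$, the product has dimension 4, which is too small. If $Y$ is a multi-leg vertex, none of its legs can end on masses alone, by Rule 1. Insertions of $M$ are spherically symmetric and preserve the multipolar type of a leg. So $Y$ would itself be an $\E\E$ coupling of weight 5, contrary to the induction hypothesis. If $Y$ is the mass quadrupole, the product has dimension 5, and the only possible counterterm is
\begin{equation}\label{danger}
M^2\,M_{ij}\,\E_{ja}\,\E_{ai}.
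\end{equation}
This term is allowed by power counting, and it would change the next-to-leading coefficient of $\ln^nx$ for $n\geqslant3$.

Since \eqref{danger} contains no derivatives, its coefficient can be found by taking $M_{ij}$ and $\E_{ij}$ static and symmetric about a common axis. Suppose that this coefficient runs. Then a shift of $\ln\mu$ at fixed couplings changes the quadrupole moment of the exterior vacuum solution by a non-zero multiple of $M^2M_{a\langle i}\E_{j\rangle a}$. This shift acts on the solution only through its logarithms $\ln(\mu R)$, where $R$ is the distance to the worldline.

However, a static axisymmetric vacuum metric can be put in Weyl's canonical form,
\begin{equation}
\ud s^2=-e^{2U}\ud t^2+e^{-2U}\left[e^{2K}(\ud R^2+R^2\ud\theta^2)+R^2\sin^2\!\theta\,\ud\varphi^2\right].
\end{equation}
Here $U$ obeys the flat Laplace equation, so in a spherical shell $U=\sum_\ell(a_\ell R^{-\ell-1}+b_\ell R^\ell)P_\ell(\cos\theta)$. The function $K$ vanishes on the axis, and $\partial_\theta K$ is a quadratic form in $R\,\partial_RU$ and $\partial_\theta U$ with coefficients depending only on $\theta$. At each perturbative order, $U$ and $K$ therefore contain only integer powers of $R$. Any logarithm present in other coordinates comes from the coordinate transformation, and shifting it cannot change the geometry. Hence the coefficient of \eqref{danger} does not run, which proves the second statement. Weyl's solutions have been used in a similar way to study the non-linear Love numbers of black holes \cite{Weyl}.

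\subsection{The flow equations}

For $k>0$, let $P_\lk$ be the power emitted in linearized theory by the components $Q_{\ell,\pm k}$. It is proportional to $\omega_k^{2\ell+2}|Q_\lk|^2$.

To obtain $\Phi_0$ through weight 9, we need its $\beta$ function through weight 15. Quintic terms start at weight 19, so only cubic terms matter. A cubic term with a multi-leg vertex has weight 15 only if that vertex has weight 5 and joins two factors $Q_{2,\pm2}$. It would then be an $\E\E$ coupling, which has just been excluded. There remain
\begin{equation}
M|Q_\lk|^2\quad\text{with }\lk=22,\,21,\,33,\,31,\qquad J|Q_{22}|^2,\qquad Q_{20}|Q_{22}|^2 .
\end{equation}
The last two are the failed-tail and memory graphs, which have no ultraviolet divergence \cite{FS}. The first is the ordinary tail, which contributes $2MP_\lk[\ln(-i\omega_k/\mu)+\text{real constant}]$ to $W$ \cite{FS,BFLS}. Therefore
\begin{equation}\label{RG1}
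\frac{\ud\Phi_0}{\ud\ln\mu}=2M\sum_\lk P_\lk(\mu).
\end{equation}

On the right-hand side we need $M$ and $Q_{22}$ to relative order $v^2$, and the other three moments to leading order. By Rule 1, the $\beta$ functions of the static couplings $M$, $J$ and $Q_{20}$ start at weight 13. Thus $M$ is constant up to relative order $v^4$, while $J$ and $Q_{20}$ are constant up to relative order $v^2$. Both corrections are negligible.

For $Q_{21}$, $Q_{33}$ and $Q_{31}$ we need only the term of weight 12, which is $M^2Q_\lk$. For $Q_{22}$ we need the terms through weight 13. These are $M^2Q_{22}$, $MJQ_{22}$ and $MQ_{20}Q_{22}$, since a term with a multi-leg vertex would again require an $\E\E$ coupling of weight 5. The flow is thus diagonal:
\begin{equation}\label{RG2}
\frac{\ud Q_\lk}{\ud\ln\mu}=\gamma_\lk\,Q_\lk .
\end{equation}
Mixing with other multipoles \cite{AMFS} and with tidal couplings \cite{CSZ} enters only at higher weight.

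The $M^2$ part of $\gamma_\lk$ is $-\frac{214}{105}M^2\omega_k^2$ for both quadrupoles and $-\frac{26}{21}M^2\omega_k^2$ for the mass octupole \cite{GR,ILPZ,flux}. At leading order $M-m$, $J$ and $Q_{20}$ are all proportional to $\nu$. On the circular orbit we thus have
\begin{equation}\label{gamma22}
\gamma_{22}=g\,x^3+\kappa\,\nu\,x^4,\qquad g\equiv-\frac{856}{105},
\end{equation}
where $\kappa$ is a pure number, to be found in Sec.~\ref{sec:kappa}.

The initial values are the usual 1PN ones \cite{LRR}. They are $M=m(1-\frac12\nu x)$ and
\begin{equation}\label{P22}
P_{22}=\frac{32}{5}\nu^2x^5\left[1+\frac{55\nu-107}{21}\,x\right].
\end{equation}
For the other three modes, $P_\lk=\frac{32}{5}\nu^2(1-4\nu)\,p_\lk\,x^6$ and $\gamma_\lk=g_\lk\,x^3$, with
\begin{equation}\label{data}
(p_{21},p_{33},p_{31})=\left(\frac1{36},\frac{1215}{896},\frac1{8064}\right),\qquad
(g_{21},g_{33},g_{31})=\left(-\frac{214}{105},-\frac{78}{7},-\frac{26}{21}\right).
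\end{equation}

\section{Logarithmic and half-integral terms to all orders}\label{sec:logs}

We evaluate \eqref{split} at $\mu=\Omega$, where $W$ contains no explicit large logarithm. From now on, $P_\lk$ without an argument denotes the value at $\mu=1/r$.

\subsection{Integral orders}

Equation \eqref{RG2} gives $P_\lk(\mu)=P_\lk\,(\mu r)^{2\gamma_\lk}$. Integrating \eqref{RG1}, we find $\Phi_0(\Omega)=\Phi_0(1/r)+V$, with
\begin{equation}\label{V}
V=M\sum_\lk P_\lk\,\frac{(r\Omega)^{2\gamma_\lk}-1}{\gamma_\lk}.
\end{equation}
This is accurate through weight 9. The terms of $W$ with $N$ odd have weight at least 13 and can be dropped.

\subsection{Half-integral orders}

The quadratic part of $W$ is purely imaginary. It equals $-i/2$ times the rate of emission of gravitons:
\begin{equation}
W_2=-i\sum_\lk\frac{P_\lk(\mu)}{2\omega_k}.
\end{equation}
Terms with $N=6$ start at weight 22, so we need only the quartic part $W_4$. By Rule 1, rotational invariance and Sec.~\ref{sec:tidal}, its terms through weight 18 are
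\begin{equation}\label{quartic}
M^2|Q_\lk|^2\quad\text{with }\lk=22,\,21,\,33,\,31,\qquad MJ|Q_{22}|^2,\qquad MQ_{20}|Q_{22}|^2 .
\end{equation}

The real parts of these three-loop graphs can be found without evaluating them. Each involves a single frequency $\omega_k$, which is the only scale in its propagators. In $d$ spatial dimensions, such a graph with $L$ loops is a real coefficient times $(-\omega_k^2-i0)^{Ld/2}$. An insertion of $J$ does not spoil the reality of the coefficient, since it brings one factor $-i\omega_k$ and one factor $ik$.

For $L=3$, and for the counterterm graphs with $L=1$, this power is imaginary at $d=3$. Its expansion in $d-3$ produces powers of $\ln(-i\omega_k/\mu)$. Each renormalized term is therefore $i$ times a real polynomial in that logarithm.

By Rule 2 the $\beta$ function of $\Phi_0$ has no quartic term. Independence of $\mu$ then requires the explicit $\mu$ dependence of $W_4$ to cancel the running of the moments in $W_2$. This fixes each polynomial up to its constant term:
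\begin{equation}
W_4=-i\sum_\lk\frac{P_\lk(\mu)}{2\omega_k}\left[2\gamma_\lk\ln\left(\frac{-i\omega_k}{\mu}\right)+\text{real terms}\right].
\end{equation}
The undetermined terms drop out of the real part, which is
\begin{equation}\label{H}
H\equiv\mathrm{Re}\,W_4\big|_{\mu=\Omega}=-\pi\sum_\lk\frac{\gamma_\lk\,P_\lk}{2\omega_k}\,(r\Omega)^{2\gamma_\lk}.
\end{equation}
For the $M^2$ terms, this link between the factor $\pi$ and the anomalous dimension is known from the tail-of-tail action \cite{DJS,BDG}. A related analytic continuation is used in Ref.~\cite{ILPZ}. Equation \eqref{H} includes the last two interactions in \eqref{quartic} as well.

\subsection{Displacement of the orbit}

It remains to extremize $\Phi_0(1/r)+V+H$ with respect to $r$. Let $\bar r$ be the extremum of the first term, which is free of logarithms. At Newtonian order
\begin{equation}
\Phi_0=m-\frac12m\nu r^2\Omega^2-\frac{m^2\nu}{r},\qquad \bar r^2\,\partial_r^2\Phi_0\big|_{\bar r}=-3m\nu x .
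\end{equation}
At their leading weights, $V$ and $H$ scale as $r^4$ at fixed $\Omega$, because $Q_{22}\propto r^2$. Differentiating $(r\Omega)^{2\gamma_\lk}$ raises the weight by 6 and is negligible. Hence the shift of the radius, and the part of $F$ not contained in $\Phi_0(1/\bar r)$, are
\begin{equation}\label{second}
\frac{\delta r}{\bar r}=\frac{4(V+H)}{3m\nu x},\qquad \delta F=V+H+\frac{8(V+H)^2}{3m\nu x}.
\end{equation}
Here $V$ and $H$ are evaluated at $\bar r$, where we may replace $(\bar r\Omega)^{2\gamma_\lk}$ by $x^{\gamma_\lk}$.

The term $V^2$ has weight $7+7-5=9$, and the term $VH$ has weight $7+16-5=18$. Both must be kept. Their PN corrections and the third-order terms have odd weights of at least 11 or even weights of at least 20. In the quadratic term we may therefore use the leading expressions
\begin{equation}\label{leading}
V=\frac{32}{5}m\nu^2x^2\,\frac{e^{g\lambda}-1}{g},\qquad
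H=-\frac{8\pi}{5}m\nu^2x^{13/2}\,g\,e^{g\lambda}.
\end{equation}

In the alternative definition mentioned in Sec.~\ref{sec:obs}, the imaginary part of $\Phi$ also displaces the orbit. Its leading even-weight and odd-weight terms are $\mathrm{Im}\,\Phi=-P_{22}\,e^{g\lambda}(1+2\pi M\omega_2)/(2\omega_2)$. They add $-8(\mathrm{Im}\,\Phi)^2/(3m\nu x)$ to $F$. The integral part of this addition has weight 15 and is negligible. Its half-integral part is
\begin{equation}\label{RR}
-\frac{4096}{75}\,\pi\,m\nu^3x^{15/2}e^{2g\lambda}.
\end{equation}

\subsection{The anomalous dimension at 1PN order}\label{sec:kappa}

The energy flux $\mathcal F$ is also independent of $\mu$. At $\mu=\Omega$ it equals $\sum P_\lk(\Omega)$, evaluated on the displaced orbit, up to corrections of relative weight at least 3. From \eqref{second} and \eqref{leading},
\begin{equation}
\mathcal F=\left[1+\frac{512}{15}\,\nu x\,\frac{e^{g\lambda}-1}{g}\right]\sum_\lk P_\lk\,x^{\gamma_\lk}
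\end{equation}
through relative weight 2. The coefficient of $x^4\ln x$ in $\mathcal F/(\frac{32}{5}\nu^2x^5)$ is thus
\begin{equation}\label{fluxlog}
\frac{55\nu-107}{21}\,g+(1-4\nu){\sum}'p_\lk\,g_\lk+\left(\frac{512}{15}+\kappa\right)\nu
=\frac{232597}{8820}+\left(\frac{3599}{49}+\kappa\right)\nu ,
\end{equation}
where a prime denotes a sum over the three modes in \eqref{data}.

The 4PN flux of Ref.~\cite{flux}, expressed in terms of the gravitational-wave frequency, has the coefficient $\frac{232597}{8820}+\frac{20739}{245}\nu$. That result refers to an inspiralling binary. The logarithmic propagation delay of the waves, however, changes the flux at a given wave frequency only through the time derivative of the delay, which has no logarithm. The two coefficients can therefore be equated. The $\nu$-independent parts agree, and the rest gives
\begin{equation}\label{kappa}
\kappa=\frac{20739}{245}-\frac{3599}{49}=\frac{56}{5}.
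\end{equation}
In Sec.~\ref{sec:kerr} we recover this number without using the flux.

\section{Results for the redshift observable and the binding energy}\label{sec:res}

We insert \eqref{gamma22}--\eqref{data} and \eqref{kappa} into \eqref{V}, \eqref{H} and \eqref{second}, and expand in powers of $\ln x$. This gives our main result, valid for any mass ratio:
\begin{align}\label{main}
\delta F={}&\frac{32}{5}\,m\nu^2\sum_{n\geqslant1}\frac{x^{3n+2}\ln^nx}{n!}\Big[g^{n-1}+\big(f_n+\nu\tilde f_n\big)x+\calO(x^2)\Big]\nonumber\\
&-\frac{8\pi}{5}\,m\nu^2\sum_{n\geqslant0}\frac{x^{3n+13/2}\ln^nx}{n!}\Big[g^{n+1}+\big(h_n+\nu\tilde h_n\big)x+\calO(x^2)\Big].
\end{align}
Each bracket is a series in integer powers of $x$, and so is the remaining part $F-\delta F$. The coefficients are
\begin{subequations}\label{coefs}
\begin{align}
f_n&=-\frac{107}{21}\,g^{n-1}+s_n,\\
\tilde f_n&=\frac{89}{42}\,g^{n-1}-4s_n+\left[\frac{56}{5}(n-1)+\frac{256}{15}(2^n-2)\right]g^{n-2},\\
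h_n&=-\frac{107}{21}\,g^{n+1}+t_n,\\
\tilde h_n&=\frac{55}{21}\,g^{n+1}-4t_n+\left[\frac{56}{5}(n+1)+\frac{512}{15}(2^n-1)\right]g^{n},
\end{align}
\end{subequations}
where $g=-856/105$ and, with the numbers \eqref{data},
\begin{equation}
s_n={\sum}'p_\lk\,g_\lk^{\,n-1},\qquad t_n={\sum}'\frac2k\,p_\lk\,g_\lk^{\,n+1}.
\end{equation}
In the square brackets of \eqref{coefs}, the first term comes from $\kappa$ and the second from the displacement of the orbit. Including the contribution \eqref{RR} would add $\frac{512}{15}(2g)^n$ to $\tilde h_n$ and change nothing else.

The first values are listed in Table~\ref{tab}. For any given $n$, the numbers $f_n$ and $h_n$ can also be obtained from first-order SF theory. The numbers $\tilde f_n$ and $\tilde h_n$ cannot.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c||c|c}
\hline\hline
PN order & coeff. & value & coeff. & value\\
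\hline
5 & $f_1$ & $-\frac{1247}{336}$ & $\tilde f_1$ & $-\frac{41}{12}$\\
8 & $f_2$ & $\frac{232597}{8820}$ & $\tilde f_2$ & $\frac{65213}{735}$\\
11 & $f_3$ & $-\frac{52525903}{308700}$ & $\tilde f_3$ & $-\frac{358984051}{231525}$\\
\hline
6.5 & $h_0$ & $\frac{368693}{11760}$ & $\tilde h_0$ & $\frac{38551}{1260}$\\
9.5 & $h_1$ & $-\frac{83778439}{370440}$ & $\tilde h_1$ & $-\frac{37904437}{51450}$\\
\hline\hline
\end{tabular}
\caption{The first next-to-leading coefficients in the free energy \eqref{main}.}\label{tab}
\end{table}

To apply the first law \eqref{firstlaw}, we use
\begin{equation}
\frac{\partial}{\partial m_1}\big(m\nu^jx^p\big)=\nu^{j-1}x^p\left[jX+\left(1-2j+\frac{2p}{3}\right)\nu\right].
\end{equation}
Derivatives of $\ln x$ raise the weight by 6 and can be dropped. Terms quadratic in $\partial\,\delta F/\partial m_1$ are of relative weight 4 and can be dropped too. Since $u^T=1+\frac12(3X-\nu)x+\calO(x^2)$, the logarithmic and half-integral part of the redshift observable is
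\begin{align}\label{uT}
\delta u^T={}&-\frac{32}{5}\nu\big[1+(3X-\nu)x\big]\sum_{n\geqslant1}\frac{x^{3n+2}\ln^nx}{n!}\Big\{g^{n-1}\big[2X+(2n-\tfrac53)\nu\big]\nonumber\\
&\qquad+xf_n\big[2X+(2n-1)\nu\big]+x\nu\tilde f_n\big[3X+(2n-3)\nu\big]+\calO(x^2)\Big\}\nonumber\\
&+\frac{8\pi}{5}\nu\big[1+(3X-\nu)x\big]\sum_{n\geqslant0}\frac{x^{3n+13/2}\ln^nx}{n!}\Big\{g^{n+1}\big[2X+(2n+\tfrac43)\nu\big]\nonumber\\
&\qquad+xh_n\big[2X+(2n+2)\nu\big]+x\nu\tilde h_n\big[3X+2n\nu\big]+\calO(x^2)\Big\}.
\end{align}
Using $X^2=X-\nu$, the first two new terms are
\begin{subequations}
\begin{align}
u^T_\text{6.5PN}&=\pi\nu\left[\frac{81077}{3675}X+\frac{656309}{3675}\nu+\frac{9058}{75}X\nu+\frac{27392}{1575}\nu^2\right]x^{15/2},\\
u^T_{\text{8PN},\,\ln^2}&=-\nu\left[\frac{27016}{2205}X+\frac{301124}{735}\nu+\frac{2650864}{3675}X\nu+\frac{3801328}{11025}\nu^2\right]x^9\ln^2x .
\end{align}
\end{subequations}
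For a small mass ratio $q=m_1/m_2$, write $u^T=u^T_\text{Schw}+q\,u^T_\text{SF}+q^2u^T_\text{PSF}+\calO(q^3)$ at fixed $y=(m_2\Omega)^{2/3}$. These two terms then give the second-order SF predictions
\begin{equation}
u^T_\text{PSF}\supset\frac{252461}{735}\,\pi\,y^{15/2}-\frac{4291564}{3675}\,y^9\ln^2y .
\end{equation}

To the same accuracy, the binding energy is obtained by multiplying each term $x^p\ln^nx$ of \eqref{main} by $1-2p/3$. The next-to-leading terms are
\begin{align}\label{E}
E\supset-\frac{m\nu x}{2}\bigg\{&\frac{64}{5}\nu\sum_{n\geqslant1}\frac{2n+1}{n!}\big(f_n+\nu\tilde f_n\big)x^{3n+2}\ln^nx\nonumber\\
&-\frac{32\pi}{5}\nu\sum_{n\geqslant0}\frac{n+2}{n!}\big(h_n+\nu\tilde h_n\big)x^{3n+13/2}\ln^nx\bigg\}.
\end{align}
In particular, the braces contain
\begin{equation}
-\pi\nu\left(\frac{1474772}{3675}+\frac{616816}{1575}\nu\right)x^{13/2}
+\nu\left(\frac{1860776}{2205}+\frac{2086816}{735}\nu\right)x^8\ln^2x .
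\end{equation}

\section{Comparison with self-force and perturbation theory}\label{sec:tests}

\subsection{Consistency with known coefficients}

At first order in $q$, Eq.~\eqref{uT} gives
\begin{align}
u^T_\text{SF}\supset{}&\left(-\frac{64}{5}+\frac{956}{105}y\right)y^5\ln y+\left(\frac{27392}{525}-\frac{27016}{2205}y\right)y^8\ln^2y\nonumber\\
&+\pi\left(-\frac{13696}{525}+\frac{81077}{3675}y\right)y^{13/2}+\frac{11723776}{55125}\,\pi\,y^{19/2}\ln y .
\end{align}
The first pair is the result of Ref.~\cite{BDLW}. The other terms agree with the analytic SF expansion \cite{KOW}. For arbitrary masses, the term $n=1$ in the first line of \eqref{E} is $-\nu(\frac{4988}{35}+\frac{656}{5}\nu)x^5\ln x$, which is the known 5PN logarithm \cite{LBW,BFLS}. The leading terms of \eqref{main} reproduce the coefficients $\frac{448}{15}\nu$ of $x^4\ln x$ and $-\frac{356096}{1575}\nu$ of $x^7\ln^2x$ in Ref.~\cite{BFLS}.

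The 6.5PN term can also be expressed through the effective-one-body potential $A(u)$. A perturbation of $F$ at fixed $\Omega$ equals the perturbation of the Hamiltonian at fixed $J$. To relative 1PN order this gives $\delta F=\frac12m\nu[1+\frac12(3+\nu)x]\,\delta A(u)$, with $u=x(1-\frac13\nu x)$. We find
\begin{equation}
\delta A=\frac{13696}{525}\,\pi\nu\,u^{13/2}-\pi\left(\frac{512501}{3675}\nu+\frac{85724}{1575}\nu^2\right)u^{15/2}.
\end{equation}
Keeping only the $M^2$ interactions in \eqref{quartic} amounts to replacing $\kappa$ by $\frac{856}{105}$. The number $\frac{85724}{1575}$ then becomes $\frac{10052}{225}$, which is the tail-of-tail value \cite{BDG}. The interactions with $J$ and $Q_{20}$ thus add $-\frac{1024}{105}\pi\nu^2u^{15/2}$ to $A$.

\subsection{An independent determination of $\kappa$}\label{sec:kerr}

The preceding tests do not probe $\kappa$. Moreover, the flux fixes only the sum $\kappa+\frac{512}{15}$, whose two parts enter \eqref{coefs} with different dependences on $n$. A separate determination of $\kappa$ is therefore a test of the method.

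For a general source with spin $J$ and static quadrupole $Q=\frac32M_{zz}$ along the same axis, the diagonal anomalous dimension of the mass quadrupole is
\begin{equation}\label{general}
\gamma=-\frac{214}{105}M^2\omega^2+\frac{2k}{3}MJ\omega^3+c_k\,MQ\,\omega^4+\frac{46k^2-64}{315}J^2\omega^4+\cdots .
\end{equation}
The term $MJ$ is from Refs.~\cite{ILPZ,AMFS}, and the term $J^2$ is from Eqs.~(18) and (28) of Ref.~\cite{AMFS}. We seek $c_k$, which must be proportional to $k^2-2$ by the Wigner--Eckart theorem.\footnote{It cannot be read from the scale dependence of the radiative quadrupole in Ref.~\cite{flux} alone, because in that formalism the 4PN source moment also contains a non-local term \cite{LHBF}.}

For a Kerr black hole, $J=Ma$ and $MQ=-J^2$. The eigenvalue of the anomalous-dimension matrix is then $\hat\ell-2$, where $\hat\ell$ is the renormalized angular momentum of the Teukolsky equation \cite{ILPZ}. Tidal couplings do not affect it at the order we need, because the static response of a Kerr black hole does not run \cite{CDI}.

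Put $e=4M^2\omega^2$ and $b=e-2ka\omega$. The recurrence relation of Mano, Suzuki and Takasugi \cite{MST} involves the functions
\begin{subequations}
\begin{align}
\mathcal B(z)&=z(z+1)-\Lambda+e+b+\frac{b(4+e)}{z(z+1)},\\
\mathcal A(z)&=\left(e-4a^2\omega^2+\frac{b^2}{z^2}\right)\frac{(z^2-4)^2+2e(z^2+4)+e^2}{4z^2-1}.
\end{align}
\end{subequations}
The separation constant $\Lambda$ is independent of $M$, and is fixed by requiring $\hat\ell=2$ at $e=0$. Through order $\omega^4$, their continued fraction reduces to
\begin{equation}
\mathcal B(\hat\ell)=\frac{\mathcal A(\hat\ell+1)}{\mathcal B(\hat\ell+1)-\mathcal A(\hat\ell+2)/\mathcal B(\hat\ell+2)}+\frac{\mathcal A(\hat\ell)}{\mathcal B(\hat\ell-1)}.
\end{equation}
Expanding to first order in $e$ and second order in $a\omega$, we get
\begin{equation}\label{MST}
\hat\ell-2=-\frac{214}{105}M^2\omega^2+\frac{2k}{3}MJ\omega^3+\left(\frac{44}{63}-\frac{184}{567}k^2\right)J^2\omega^4+\cdots .
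\end{equation}

The eigenvalue differs from the diagonal entry \eqref{general} because $MJ$ mixes the mass quadrupole with the current octupole. By Eq.~(27) of Ref.~\cite{AMFS}, the product of the two off-diagonal entries is $\frac{64}{14175}(9-k^2)M^2J^2\omega^6$. The two diagonal entries differ by $(-\frac{214}{105}+\frac{26}{21})M^2\omega^2=-\frac45M^2\omega^2$. Second-order perturbation theory for the eigenvalue then gives
\begin{equation}
\frac{44}{63}-\frac{184}{567}k^2=-c_k+\frac{46k^2-64}{315}-\frac{16(9-k^2)}{2835},
\qquad\text{so that}\qquad c_k=\frac{10}{21}(k^2-2).
\end{equation}
The required factor $k^2-2$ has appeared without being imposed.

For the binary, $k=2$, $\omega=2\Omega$, $J=m\nu r^2\Omega$ and $Q=-\frac12m\nu r^2$. Hence $M^2\omega^2=4x^3(1-\nu x)$, $MJ\omega^3=8\nu x^4$ and $MQ\omega^4=-8\nu x^4$, while $J^2\omega^4=\calO(x^5)$ is negligible. Equation \eqref{general} yields
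\begin{equation}
\kappa=\frac{856}{105}+\frac{32}{3}-\frac{160}{21}=\frac{56}{5},
\end{equation}
in exact agreement with \eqref{kappa}.

\subsection{Summary}

Equations \eqref{main}--\eqref{uT} give, for every power of $\ln x$ and any mass ratio, the first two integral and the first two half-integral PN orders at which that power occurs in the redshift observable. At 6.5PN order this is the entire conservative coefficient for point masses, in either of the two definitions of Sec.~\ref{sec:obs}. At the higher orders it is the coefficient of the highest power of the logarithm only. The next sequence, $\ln^nx$ at $(3n+3)$PN order, involves interactions among three or more oscillating moments and is not determined here.

\end{document}
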